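\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\Fh}{\widehat{F}}
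\newcommand{\tphi}{\widetilde{\phi}}
\newcommand{\oU}{\mathsf{U}}
\newcommand{\oM}{\mathsf{M}}
\newcommand{\oW}{\mathsf{W}}
\newcommand{\oN}{\mathsf{N}}
\newcommand{\oX}{\mathsf{X}}
\newcommand{\oO}{\mathsf{O}}
\newcommand{\pu}{\mathsf{u}}
\newcommand{\pM}{\mathsf{m}}
\newcommand{\pn}{\mathsf{n}}
\newcommand{\bu}{{\bullet}}
\newcommand{\ci}{{\circ}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\itc}[1]{\textbf{\textit{#1}}}

\title{A vertex model for the product of a permuted-basement Lascoux atom and a Grothendieck polynomial, and its deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miller gave a positive rule for multiplying a permuted-basement Demazure atom by a Schur polynomial. He proposed extending it to $K$-theory and to a second set of variables. We give both extensions, for every basement and with a Hall--Littlewood parameter. One vertex model computes the product of a double $t$-atom and a double Hall--Littlewood polynomial. By a duality, the same model gives a positive rule for the product of a permuted-basement Lascoux atom and a symmetric Grothendieck polynomial.

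We then prove that positivity survives when all three deformations are present at once. This includes the nonsymmetric spin Hall--Littlewood functions of Borodin and Wheeler. The proofs take place in a module for the affine Hecke algebra.
\end{abstract}

\section{Introduction}

The \itc{Littlewood--Richardson rule} expands a product of two Schur polynomials in the Schur basis. Its coefficients count tableaux or, equivalently, the puzzles of Knutson, Tao and Woodward \cite{KTW04}, which Zinn-Justin \cite{Z09} interpreted as states of a vertex model. Haglund, Luoto, Mason and van Willigenburg \cite{HLMW11} refined the rule by replacing one factor with a Demazure atom or a Demazure character.

These two families are the cases $\si=\id$ and $\si=w_0$ of the \itc{permuted-basement Demazure atoms} $\A_\al^\si$. Alexandersson and Sawhney \cite{AS19} proved that the coefficients in
\begin{equation}\label{eq.miller}
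\A_\al^\si\, s_\la=\sum_\be a_{\al\la}^\be(\si)\,\A_\be^\si
\end{equation}
are non-negative for every basement $\si$, and Miller \cite{M25} found a vertex model that counts them. Miller leaves open an extension to $K$-theory. He also considers adding a second set of variables, and reports that his Yang--Baxter equation then fails.

We study a deformation of \eqref{eq.miller},
\begin{equation}\label{eq.main}
\E_\al^\si(y)\,P_\la(z)=\sum_\be c_{\al\la}^\be(\si)\,\E_\be^\si(y).
\end{equation}
It depends on a Hall--Littlewood parameter $t$, a $K$-theory parameter $b$, and two independent sequences $y$ and $z$ of secondary variables, as in the rule of Molev and Sagan \cite{MS99}. Setting all of them to zero recovers \eqref{eq.miller}. We prove three results, each for every $\si$.
\begin{enumerate}
\item For $b=0$, the coefficient $c_{\al\la}^\be(\si)$ is the partition function of an explicit model whose weights are products of factors $t$, $1-t^i$, $y_j$ and $t^iy_j-z_k$ (Theorem~\ref{thm.rule}).
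\item The same model gives a positive rule for the product of a \itc{permuted-basement Lascoux atom} and a \itc{Grothendieck polynomial}, and for its $t$-analogue (Corollary~\ref{cor.K}).
\item With all parameters present, $c_{\al\la}^\be(\si)$ is a polynomial with non-negative integer coefficients in $t$, $1-t$, $b$, $y_j$, $-z_k$ and $(1-t^iby_j)^{-1}$. A second positivity statement holds when all $y_j$ and $z_k$ are equal (Theorem~\ref{thm.all}).
\end{enumerate}
In the third result the coefficients are computed by a subtraction-free recursion, which we do not assemble into closed-form weights.

Several special cases are known. Take $y=z=0$. For $t=0$ and $\si=w_0$, Orelowitz and Yu \cite{OY23} multiply a Lascoux polynomial by any stable Grothendieck polynomial, refining Buch's rule \cite{B02}. Monical \cite{Mo16} conjectured a different rule in terms of genomic skyline fillings, which we do not address. For $b=0$ and $\si\in\{\id,w_0\}$, Du, Jin and Lin \cite{DJL26} recently gave an $\N[t,1-t]$-positive rule using LLT polynomials. Earlier alcove walk formulas for Hall--Littlewood and Macdonald products are due to Schwer \cite{Sc06}, Ram \cite{R06} and Yip \cite{Y12}. For two symmetric spin Hall--Littlewood functions, Gunna, Wheeler and Zinn-Justin \cite{GWZ25} give a honeycomb formula. To our knowledge, the rule for Lascoux atoms is new even when $\si=\id$, as are the rules with secondary variables. Some restriction on the second factor is necessary: Hodges \cite{H26} showed that a product of two Demazure characters need not be atom-positive.

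Like the alcove walk formulas, our proof multiplies inside the affine Hecke algebra. We work in the rank-two affine tensor space of \cite{GRV94} and build $P_\la$ one column of $\la$ at a time. The resulting tiles are those of the $q$-boson model, which also underlies the puzzles for Hall polynomials in \cite{WZ16}. Keeping $t$ generic is useful even for the results at $t=0$, since a change of basement then only rescales each coefficient.

Section~\ref{sec.functions} defines the functions in \eqref{eq.main}, and Section~\ref{sec.model} states the rule. Section~\ref{sec.proof} reduces the rule to a Column Lemma, which is proved in Section~\ref{sec.column}. Section~\ref{sec.K} treats Lascoux atoms and Section~\ref{sec.all} treats all parameters together.

\section{Deformed atoms}\label{sec.functions}

Throughout, $\al,\be\in\N^n$ are weak compositions, $\la$ is a partition with $n$ parts (zeros allowed), and $\si\in S_n$. We set $[n]=\{1,\dots,n\}$ and let permutations act by $(v\al)_{v(i)}=\al_i$. The ground field is $\K=\mathbb{Q}(t,b,y_1,y_2,\dots,z_1,z_2,\dots)$, and $x$ without a subscript is a single variable. We write $[m]_t!$ for the $t$-factorial, $\qb{p}{p_1,\dots,p_r}$ for the $t$-multinomial coefficient, and
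\[
(a;t)_m=\prod_{i=0}^{m-1}(1-t^ia),\qquad \langle y,z\rangle_m=\prod_{i=0}^{m-1}(t^iy-z).
\]

Let $\partial_i=(x_i-x_{i+1})^{-1}(1-s_i)$. The \itc{Demazure--Lusztig operators} on $\K(x_1,\dots,x_n)$ are
\[
T_i=ts_i+(1-t)x_{i+1}\partial_i,\qquad \Tb_i=T_i+1-t=tT_i^{-1}.
\]
Both families satisfy the braid relations, so $T_v$ and $\Tb_v$ are defined for $v\in S_n$. For any rational function $g$, viewed as a multiplication operator,
\begin{equation}\label{eq.bernstein}
T_i\,g=(s_ig)\,T_i+(1-t)x_{i+1}(\partial_ig).\quad\text{In particular, } T_ix_i=x_{i+1}\Tb_i.
\end{equation}
Thus symmetric functions commute with every $T_i$. Also, $T_i$ sends $g$ to $tg$ exactly when $s_ig=g$.

\begin{definition}
Let
\[
\phi_j(x)=\prod_{i=1}^j\frac{x-y_i}{1-bx},\qquad \inv_\si(\al)=\#\{i<k:\ \si(i)>\si(k),\ \al_i<\al_k\}.
\]
Let $\mu$ be the decreasing rearrangement of $\al$ and $v$ the shortest permutation with $\al=v\mu$. Define
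\[
f_\al(y)=T_v\prod_{i=1}^n\phi_{\mu_i}(x_i),\qquad
\E_\al^\si(y)=t^{-\inv_\si(\al)}\,\Tb_\si f_\al(y),\qquad
P_\la(z)=\sum_{\ga\in S_n\la}f_\ga(z).
\]
\end{definition}

We have $T_if_\ga=f_{s_i\ga}$ if $\ga_i>\ga_{i+1}$ and $T_if_\ga=tf_\ga$ if $\ga_i=\ga_{i+1}$. Together with $(T_i-t)(T_i+1)=0$, this shows that a combination of the $f_\ga$ with coefficients constant on $S_n$-orbits is symmetric. Conversely, once we know that the $f_\ga$ are linearly independent, it shows that every symmetric combination has this form. In particular $P_\la(z)$ is symmetric.

\begin{lemma}\label{lem.rec}
Let $\ga=\si\al$. If $\ga$ is weakly decreasing, then $\E_\al^\si=\prod_i\phi_{\ga_i}(x_i)$. If $\ga_i>\ga_{i+1}$, then
\[
\E_\al^{s_i\si}=\begin{cases}\Tb_i\,\E_\al^\si&\text{if }\ell(s_i\si)>\ell(\si),\\ T_i\,\E_\al^\si&\text{otherwise.}\end{cases}
\]
Hence $\E_\al^\si$ is a polynomial in $t$.
\end{lemma}

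\begin{proof}
In the first case $w=\si v$ fixes $\ga=\mu$, and lengths add in $\si=wv^{-1}$. So $\Tb_\si T_v=t^{\ell(v)}\Tb_w$. The operator $\Tb_w$ fixes $\prod_i\phi_{\ga_i}(x_i)$, and $\inv_\si(\al)=\ell(v)$.

In the second case, $\inv_{s_i\si}(\al)=\inv_\si(\al)$ if the length goes up and $\inv_{s_i\si}(\al)=\inv_\si(\al)-1$ if it goes down. Now use $t\Tb_i^{-1}=T_i$.
\end{proof}

We record the main specializations.
\begin{itemize}
\item At $b=0$ and $y=z=0$, $P_\la$ is the Hall--Littlewood polynomial and $\E_\al^\si$ is the permuted-basement Macdonald polynomial $E_\al^\si$ at $q=0$. Indeed, Alexandersson \cite{A19} shows that at $q=0$ one has $E_\al^{\id}=T_vx^\mu$, and that if $\ell(s_i\si)>\ell(\si)$, then $\Tb_iE_\al^\si$ is $tE_\al^{s_i\si}$ when $\ga_i<\ga_{i+1}$ and $E_\al^{s_i\si}$ otherwise. Setting $t=0$ as well gives $s_\la$ and the atoms $\A_\al^\si$ of \cite{M25}.
\item At $t=0$ and $y=z=0$, put $\xi_i=x_i/(1-bx_i)$. Then $T_i=\Tb_i-1$, and $\Tb_i$ is the Demazure--Lascoux operator
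\[
g\mapsto\frac{\xi_i(1+b\xi_{i+1})\,g-\xi_{i+1}(1+b\xi_i)\,s_ig}{\xi_i-\xi_{i+1}}.
\]
So $P_\la$ is the symmetric Grothendieck polynomial $G_\la$ in the variables $\xi_i$. We write $\cL_\al^\si$ for the specialization of $\E_\al^\si$ and call it a \itc{permuted-basement Lascoux atom}. It is the Lascoux atom of $\al$ when $\si=\id$, and the Lascoux polynomial of $w_0\al$ when $\si=w_0$; see \cite{Mo16,BSW20}.
\item When $b$ and all $y_j,z_k$ equal a spin parameter $s$, we obtain the symmetric and nonsymmetric spin Hall--Littlewood functions of \cite{Bo17,BW18}. This is up to scalars, a factor $\prod_i(1-sx_i)$ and the order of the variables. Inhomogeneous parameters in this family go back to \cite{BP18}.
\end{itemize}

For fixed $\si$ the $\A_\al^\si$ are linearly independent \cite{A19}. Hence so are the $\E_\al^\si$, also after setting $t=0$ or making the $y_j$ equal, because a relation would survive setting the remaining parameters to zero one at a time. So \eqref{eq.main} determines the coefficients $c_{\al\la}^\be(\si)$. The existence of a finite expansion is part of our theorems.

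The next lemma uses the basement-changing argument of \cite{AS19}. For $b=0$, $y=z=0$ and $\si=w_0$, the formula appears in \cite{DJL26}.

\begin{lemma}\label{lem.basement}
If a finite expansion \eqref{eq.main} exists for $\si=\id$, then it exists for every $\si$, with
\[
c_{\al\la}^\be(\si)=t^{\inv_\si(\be)-\inv_\si(\al)}\,c_{\al\la}^\be(\id).
\]
Moreover, $c_{\al\la}^\be(\si)$ has no pole at $t=0$.
\end{lemma}

\begin{proof}
Apply $\Tb_\si$, which commutes with $P_\la$, to the expansion for $\si=\id$. If some coefficient had a pole, we could multiply \eqref{eq.main} by the least power of $t$ that clears all poles and then set $t=0$. By Lemma~\ref{lem.rec}, this would give a linear relation among the $\E_\be^\si$ at $t=0$.
\end{proof}

\section{A vertex model for $c_{\al\la}^\be(\si)$}\label{sec.model}

A \itc{state} is a pair $(\al,M)$ with $M\subseteq[n]$. We picture particles labelled $1,\dots,n$, where particle $i$ sits at \itc{level} $\al_i$ and is \itc{marked} if $i\in M$. Particle $i$ is \itc{above} particle $k$ if $\al_i>\al_k$, or if $\al_i=\al_k$ and $i<k$. For sets of labels, write
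\[
(I:J)=\#\{(i,k)\in I\times J:\ i>k\}.
\]
There are two kinds of move.

A \itc{marking move} of size $m$ marks a set $S$ of $m$ unmarked particles. Its weight is $t^d$, where $d$ counts the pairs $(i,k)\in S\times M$ with $i$ above $k$.

A \itc{growth move} with parameter $z$ has two stages. First choose a decomposition $M=A\sqcup B\sqcup C$ and let $U=[n]\setminus M$. Write $A_j,B_j,C_j,U_j$ for the members of these sets at level $j$ of $\al$. Each particle of $C$ rises by one level, giving a new composition $\al'$.

Second, a \itc{carrier} redistributes the marks. It holds $g\geq0$ marks and starts with $g=0$. It visits the particles of $\al'$ from the bottom to the top, and at each one we place a tile from the following list.
\begin{center}
\begin{tabular}{c|ccccc}
particle belongs to & $A$ & $C$ & $C$ & $B\cup U$ & $B\cup U$\\
particle ends up & marked & marked & unmarked & unmarked & marked\\
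carrier & $g\to g$ & $g\to g$ & $g\to g+1$ & $g\to g$ & $g\to g-1$\\ \hline
weight & $t^g$ & $1$ & $1$ & $1$ & $1-t^g$
\end{tabular}
\end{center}
On leaving level $j$, the carrier also picks up $|B_j|$ marks. It must be empty after leaving the top level. The weight of the move is the product of its tile weights and
\begin{equation}\label{eq.weight}
t^{e_\si(\al,\al')}\prod_{j\geq0}t^{(B_j:U_j)+|A_j||B_j|+\binom{|B_j|}{2}}\;y_{j+1}^{|B_j|}\;\langle y_{j+1},z\rangle_{|A_j|}.
\end{equation}
The basement enters only through the statistic
\begin{align*}
e_\si(\al,\al')={}&\#\{i<k:\ \si(i)<\si(k),\ \al_i<\al_k,\ \al'_i=\al'_k\}\\
&+\#\{i<k:\ \si(i)>\si(k),\ \al_i=\al_k,\ \al'_i<\al'_k\}.
\end{align*}

\begin{definition}
Let $m_k$ be the number of parts of $\la$ equal to $k$. A \itc{$\la$-history} from $\al$ to $\be$ is a sequence of moves from $(\al,\emptyset)$ to $(\be,[n])$ of the following form. For $k=\la_1,\dots,2,1$ in turn, make a marking move of size $m_k$ and then a growth move with parameter $z_k$. Finish with a marking move of size $m_0$. The weight of a history is the product of the weights of its moves.
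\end{definition}

Histories are the states of a lattice model with one row for each move and one column for each level. Vertical edges record the particles at a level and their marks. In a growth row, the horizontal edge entering column $j$ records $g$ and $C_{j-1}$. In a marking row it records the numbers of old and new marks at lower levels. All the weights above are local in this lattice.

\begin{theorem}\label{thm.rule}
Let $b=0$. For every basement $\si$, the coefficient $c_{\al\la}^\be(\si)$ is the sum of the weights of all $\la$-histories from $\al$ to $\be$.
\end{theorem}

The proof occupies Sections~\ref{sec.proof} and~\ref{sec.column}. Every weight lies in $\N[t,1-t,y_j,-z_k]$. If all $y_j$ and $z_k$ equal $y$, then a move with $A\neq\emptyset$ has weight zero and every weight lies in $\N[t,1-t,y]$.

\begin{example}
Let $\al=(0,1)$ and $\la=(1,0)$. There are five histories.
\begin{center}
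\begin{tabular}{c|ccccc}
particle marked first & $2$ & $2$ & $1$ & $1$ & $1$\\
it is placed in & $C$ & $A$ & $C$ & $A$ & $B$\\
$\be$ & $02$ & $01$ & $11$ & $01$ & $01$\\ \hline
weight & $1$ & $y_2-z_1$ & $t^{e}$ & $t(y_1-z_1)$ & $(1-t)y_1$
\end{tabular}
\end{center}
Here $e=1$ for $\si=12$ and $e=0$ for $\si=21$. Therefore
\[
\E_{01}^\si P_{10}=\E_{02}^\si+t^e\,\E_{11}^\si+\bigl(y_1+y_2-(1+t)z_1\bigr)\E_{01}^\si.
\]
For $\si=21$ this is easy to check from $P_{10}=x_1+x_2-(1+t)z_1$ and
\[
\E_{01}^\si=x_1-y_1,\qquad \E_{02}^\si=(x_1-y_1)(x_1-y_2),\qquad \E_{11}^\si=(x_1-y_1)(x_2-y_1).
\]
\end{example}

\begin{example}
Set $t=0$ and $y=z=0$, and take $\al=(1,3,1,0)$, $\la=(3,1,0,0)$ and $\be=(1,4,3,1)$. Only two histories can have nonzero weight. Their successive sets $C$ are $\{4\},\{3\},\{2,3\}$ and $\{3\},\{3\},\{2,4\}$. In both, particle $3$ rises from the level of particle $1$. So $a_{\al\la}^\be(\si)$ is $2$ if $\si(1)<\si(3)$ and $0$ otherwise, in agreement with \cite{M25}.
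\end{example}

\begin{remark}\label{rem.double}
Our secondary variables are attached to levels. One could instead attach them to the rows of Miller's lattice, giving his nontrivial tile the weight $x_c-y_r$ in column $c$ and row $r$. For $n=2$ and $\si=\id$ this produces
\[
R_{10}=x_1-y_2,\quad R_{01}=x_2-y_1,\quad R_{20}=(x_1-y_2)(x_1-y_3),\quad R_{11}=(x_1-y_1)(x_2-y_1).
\]
Multiplying by the factorial Schur polynomial of one box gives
\[
R_{10}\,(x_1+x_2-z_1-z_2)=R_{20}+R_{11}+(y_1+y_3-z_1-z_2)R_{10}+(y_1-y_2)R_{01}.
\]
The last coefficient is not positive in the $y_j$ and $-z_k$. At $z=y$, the coefficients $y_3-y_2$ and $y_1-y_2$ have opposite signs for any strictly monotone $y$. So that deformation has no positive rule of either kind.
\end{remark}

\section{Proof of Theorem \ref{thm.rule}}\label{sec.proof}

We turn states into vectors and moves into operators. The parameter $b$ is arbitrary unless we say otherwise.

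Let $\cH_m$ be the algebra generated by $\K(x_1,\dots,x_m)$ and the Hecke algebra of $S_m$, subject to \eqref{eq.bernstein}. Let $\V_m$ be the $\K(x_1,\dots,x_m)$-vector space whose basis is the set of words of length $m$ in $\bu$ (marked) and $\ci$ (unmarked). The generator $T_i$ acts on positions $i$ and $i+1$ of a word by
\begin{equation}\label{eq.action}
\bu\bu\mapsto t\,\bu\bu,\qquad \ci\ci\mapsto t\,\ci\ci,\qquad \bu\ci\mapsto\ci\bu,\qquad \ci\bu\mapsto t\,\bu\ci+(t-1)\,\ci\bu,
\end{equation}
and on all of $\V_m$ through \eqref{eq.bernstein}. The words with $k$ marks span the $\cH_m$-module induced from the character $T_i\mapsto t$ of the Hecke algebra of $S_k\times S_{m-k}$. Its generator is $\bu^k\ci^{m-k}$. For a function $f$ of one variable, the \itc{letter} $f\bu$ in position $i$ means $f(x_i)\bu$, and likewise for $f\ci$.

To \itc{label} a vector $Y\in\V_m$ by a list of $m$ distinct integers is to replace it by $T_vY$, where $v\in S_m$ has the same relative order as the list. For a letter $\ell$, the \itc{block} $\ell^I$ consists of $|I|$ copies of $\ell$, labelled by $I$ in increasing order. We concatenate labelled vectors by concatenating both the vectors and the lists. This is well defined on the resulting elements $T_vY$ and their label sets, because lengths add in the factorization of a permutation into a shuffle and permutations of the two parts.

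If the labels in positions $i$ and $i+1$ are in decreasing order, we may exchange them at the cost of applying $T_i$ to $Y$. By \eqref{eq.action}, this gives the \itc{merging rule}
\begin{equation}\label{eq.merge}
\ell^I\ell^J=t^{(I:J)}\,\ell^{I\cup J}.
\end{equation}
It also shows that $(f\bu)^I(f\ci)^J$ equals the word obtained by arranging its labelled letters in increasing order of label.

For a state $(\al,M)$, let $M_j$ and $U_j$ be the marked and unmarked particles at level $j$, and set
\[
|\al,M\rangle=\cdots(\phi_1\bu)^{M_1}(\phi_1\ci)^{U_1}(\phi_0\bu)^{M_0}(\phi_0\ci)^{U_0}\in\V_n.
\]
Equivalently, this is the labelled word that lists the particles from top to bottom. In particular, $|\al,\emptyset\rangle=f_\al(y)\,\ci^n$ and $|\be,[n]\rangle=f_\be(y)\,\bu^n$.

We need three $\cH_m$-linear operators on $\V_m$. The first is linear over rational functions and acts on a word $\epsilon$ by
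\[
F\epsilon=\sum_{i:\,\epsilon_i=\ci}t^{\#\{k>i:\ \epsilon_k=\bu\}}\,(\epsilon\text{ with position $i$ marked}).
\]
It commutes with each $T_i$, since $F(\ci\ci)=\bu\ci+\ci\bu$, $F(\bu\ci)=\bu\bu$ and $F(\ci\bu)=t\,\bu\bu$. The divided power $F^{(r)}=F^r/[r]_t!$ marks $r$ positions at once, with a factor $t$ for each old mark to the right of each new one. Hence
\begin{equation}\label{eq.marking}
F^{(r)}|\al,M\rangle\text{ is the weighted sum over marking moves of size $r$.}
\end{equation}
The other two depend on a nonzero function $g$ of one variable. By the universal property of induced modules, there are invertible $\cH_m$-linear maps with
\[
D_\bu[g]:\ \bu^k\ci^{m-k}\mapsto(g\bu)^k\ci^{m-k},\qquad D_\ci[g]:\ \bu^k\ci^{m-k}\mapsto\bu^k(g\ci)^{m-k}
\]
for every $k$.

\begin{lemma}\label{lem.product}
Let $\psi_k=(x-z_k)/(1-bx)$ and $L=\la_1$. Then
\[
f_\al(y)P_\la(z)\,\bu^n=F^{(m_0)}D_\bu[\psi_1]F^{(m_1)}\cdots D_\bu[\psi_L]F^{(m_L)}\,|\al,\emptyset\rangle.
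\]
\end{lemma}

\begin{proof}
The operators commute with multiplication by $f_\al(y)$, so it suffices to apply them to $\ci^n$. We have $F^{(r)}\bu^k\ci^{n-k}=\sum_vT_v\,\bu^{k+r}\ci^{n-k-r}$, summed over the shuffles $v$ of positions $k+1,\dots,k+r$ with the later positions. These $T_v$ commute with functions of $x_1,\dots,x_k$.

By induction, the vector obtained just after applying $F^{(m_k)}$ is
\[
\sum_vT_v\Bigl(\prod_{i\leq r}\ \prod_{k<l\leq\la_i}\psi_l(x_i)\Bigr)\bu^r\ci^{n-r},\qquad r=m_L+\dots+m_k.
\]
Here $v$ runs over the shuffles of consecutive blocks of sizes $m_L,\dots,m_k,n-r$. For $k=0$ this is $P_\la(z)\,\bu^n$.
\end{proof}

\begin{lemma}[The Column Lemma]\label{lem.column}
Let $b=0$. Then $D_\bu[x-z]\,|\al,M\rangle$ is the sum of the vectors $|\al',M'\rangle$ over all growth moves from $(\al,M)$ with parameter $z$, weighted as for $\si=\id$.
\end{lemma}

We prove this in Section~\ref{sec.column}.

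\begin{proof}[Proof of Theorem~\ref{thm.rule}]
For $\si=\id$, combine Lemma~\ref{lem.product}, equation \eqref{eq.marking} and the Column Lemma. In a growth move each particle rises by at most one level, so
\[
e_\si(\al,\al')=e_\id(\al,\al')+\inv_\si(\al')-\inv_\si(\al).
\]
Changing the basement from $\id$ to $\si$ therefore multiplies the weight of every history by $t^{\inv_\si(\be)-\inv_\si(\al)}$. Lemma~\ref{lem.basement} completes the proof.
\end{proof}

\section{Proof of the Column Lemma}\label{sec.column}

Put $\Fh=(1-t)F$ and $D=D_\bu[x-z]$. Define operators that append a letter on the right:
\[
\oU_fY=Y\,(f\ci),\qquad \oM_fY=Y\,(f\bu),\qquad \oW_f=\oM_f+\oU_f\Fh,\qquad \oN_f=\oW_{xf}-z\oM_f.
\]
They are linear in $f$ and commute with the action of $\cH_m$ on $Y\in\V_m$. We omit the subscript when $f=1$. A superscript $J$, as in $\oW_f^J$, means that the operator is applied $|J|$ times and the new letters are labelled by $J$ in increasing order.

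The definition of $F$ gives $\Fh\oM_f=t\oM_f\Fh$ and $\Fh\oU_f=\oU_f\Fh+(1-t)\oM_f$. It follows that $\Fh$ commutes with $\oW_f$, and that
\begin{equation}\label{eq.carrier}
\begin{gathered}
\Fh^g\oM_f=t^g\oM_f\Fh^g,\qquad \Fh^g\oW_f=\oM_f\Fh^g+\oU_f\Fh^{g+1},\\
\Fh^g\oU_f=\oU_f\Fh^g+(1-t^g)\oM_f\Fh^{g-1}.
\end{gathered}
\end{equation}
These five terms are the five tiles. Next, we expand
\begin{gather*}
\oW\oU Y=Y\ci\bu+(1-t)Y\bu\ci+(\Fh Y)\ci\ci,\qquad \oU\oW Y=Y\bu\ci+(\Fh Y)\ci\ci,\\
\oW\oM Y=Y\bu\bu+t(\Fh Y)\bu\ci,\qquad \oM\oW Y=Y\bu\bu+(\Fh Y)\ci\bu,\\
\oW^2Y=Y\bu\bu+(\Fh Y)(\bu\ci+\ci\bu)+(\Fh^2Y)\ci\ci.
\end{gather*}
Let $T$ denote the generator acting on the last two letters. Then \eqref{eq.action} gives
\begin{equation}\label{eq.exchange}
T\,\oU\oM=\oM\oU,\qquad T\,\oW\oU=t\,\oU\oW,\qquad T\,\oW\oM=t\,\oM\oW,\qquad T\,\oO^2=t\,\oO^2
\end{equation}
for $\oO\in\{\oU,\oM,\oW\}$. The same relations hold when all the operators carry a common subscript $f$.

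\begin{lemma}\label{lem.push}
We have $D\oU_f=\oU_fD$ and $D\oM_f=\oN_fD$.
\end{lemma}

\begin{proof}
By linearity over $\cH_m$ and over functions of $x_{m+1}$, it suffices to take $f=1$ and apply both sides to $Y=\bu^k\ci^{m-k}$. The first identity is then clear. For the second, write $Y\bu=T_m\cdots T_{k+1}\,\bu^{k+1}\ci^{m-k}$. Then
\[
D(Y\bu)=\prod_{i\leq k}(x_i-z)\cdot T_m\cdots T_{k+1}\,(x_{k+1}-z)\,\bu^{k+1}\ci^{m-k}.
\]
By \eqref{eq.bernstein}, $T_m\cdots T_{k+1}x_{k+1}=x_{m+1}\Tb_m\cdots\Tb_{k+1}$. Since $\Tb(\bu\ci)=\ci\bu+(1-t)\bu\ci$ and $\Tb(\ci\ci)=\ci\ci$, we have
\[
\Tb_m\cdots\Tb_{k+1}\,\bu^{k+1}\ci^{m-k}=Y\bu+(\Fh Y)\ci=\oW Y.
\]
Thus $D(Y\bu)=(\oW_x-z\oM)DY$.
\end{proof}

Fix $p$ consecutive positions. Call a vector \itc{symmetric} in these positions if each $T_i$ acting within them acts by $t$. Write $\equiv$ for congruence modulo the images of the corresponding operators $T_i-t$. We use the same terms for operators that create $p$ letters, referring to the new positions. Congruences are preserved under composition with the operators above.

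\begin{lemma}\label{lem.split}
Suppose that $Z$ is symmetric in $p$ consecutive positions and that
\[
Z\equiv\sum\qb{p}{p_1,\dots,p_r}Z_{p_1,\dots,p_r},
\]
where $Z_{p_1,\dots,p_r}$ is symmetric in each of $r$ consecutive groups of sizes $p_1,\dots,p_r$. Label the $p$ positions of $Z$ increasingly by a set $J$. The result is the sum, over all decompositions $J=J_1\sqcup\dots\sqcup J_r$, of $Z_{|J_1|,\dots,|J_r|}$ with its groups labelled increasingly by $J_1,\dots,J_r$.
\end{lemma}

\begin{proof}
Apply $\sum_{w\in S_p}T_w/[p]_t!$. This operator fixes $Z$ and kills the images of the $T_i-t$. It sends $\qb{p}{p_1,\dots,p_r}Z_{p_1,\dots,p_r}$ to $\sum_wT_wZ_{p_1,\dots,p_r}$, summed over the shuffles $w$ of the groups. Shuffles correspond to decompositions of $J$.
\end{proof}

\begin{lemma}\label{lem.ABC}
For any scalar $y$ and any function $f$,
\[
\oN_f^J=\sum_{J=A\sqcup B\sqcup C}t^{|A||B|+\binom{|B|}{2}}\,y^{|B|}\,\langle y,z\rangle_{|A|}\ \oU_f^B\,\oM_f^A\,\Fh^{|B|}\,\oW_{(x-y)f}^C.
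\]
\end{lemma}

\begin{proof}
The product of $f$ over the new variables is symmetric, so we may take $f=1$. Let $\oX=\oW_x$. From \eqref{eq.exchange},
\[
\oM\oU\equiv t\,\oU\oM,\qquad \oW\oU\equiv\oU\oW,\qquad \oW\oM\equiv\oM\oW.
\]
Using $T_ix_i=x_{i+1}\Tb_i$ and $\Tb_i=tT_i^{-1}$, we also get $T\,\oU\oX=\oX\oU$ and $T\,\oM\oX=\oX\oM$. Hence
\[
\oX\oU\equiv t\,\oU\oX,\qquad \oX\oM\equiv t\,\oM\oX.
\]
Set $Z_{p,q,r}=\oU^q\Fh^q\oM^p\oW_{x-y}^r$. Recall that $\Fh$ commutes with $\oW$ and $\oX$, and note that $\oX=\oW_{x-y}+y\oW$. The relations above give
\begin{align*}
\oM Z_{p,q,r}&\equiv Z_{p+1,q,r},\\
\oW Z_{p,q,r}&\equiv t^{-q}Z_{p+1,q,r}+Z_{p,q+1,r},\\
\oX Z_{p,q,r}&\equiv t^{p+q}\bigl(Z_{p,q,r+1}+y\,\oW Z_{p,q,r}\bigr).
\end{align*}
Since $\oN=\oX-z\oM$, we obtain
\[
\oN Z_{p,q,r}\equiv(t^py-z)Z_{p+1,q,r}+t^{p+q}y\,Z_{p,q+1,r}+t^{p+q}Z_{p,q,r+1}.
\]
Now induct on $m$, using the recurrence
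\[
\qb{m}{p,q,r}=\qb{m-1}{p-1,q,r}+t^p\qb{m-1}{p,q-1,r}+t^{p+q}\qb{m-1}{p,q,r-1}.
\]
This yields
\[
\oN^m\equiv\sum_{p+q+r=m}\qb{m}{p,q,r}\,t^{\binom q2}y^q\,\langle y,z\rangle_p\,Z_{p,q,r}.
\]
The operator $\oN^m=D\oM^mD^{-1}$ is symmetric. The operator $Z_{p,q,r}=t^{pq}\oU^q\oM^p\Fh^q\oW_{x-y}^r$ is symmetric in each of its three groups by \eqref{eq.exchange}. So Lemma~\ref{lem.split} applies.
\end{proof}

\begin{proof}[Proof of the Column Lemma]
Let $1\in\V_0$ be the empty word, so that
\[
|\al,M\rangle=\oU_{\phi_0}^{U_0}\oM_{\phi_0}^{M_0}\,\oU_{\phi_1}^{U_1}\oM_{\phi_1}^{M_1}\cdots1.
\]
By Lemma~\ref{lem.push}, applying $D$ replaces each $\oM$ by $\oN$. Expand $\oN_{\phi_j}^{M_j}$ by Lemma~\ref{lem.ABC} with $y=y_{j+1}$. As $b=0$, we have $(x-y_{j+1})\phi_j=\phi_{j+1}$. We obtain a sum over decompositions $M=A\sqcup B\sqcup C$ of the scalars from that lemma times
\[
\prod_{j\geq0}\Bigl(\oW_{\phi_j}^{C_{j-1}}\,\oU_{\phi_j}^{U_j}\,\oU_{\phi_j}^{B_j}\,\oM_{\phi_j}^{A_j}\ \Fh^{|B_j|}\Bigr)\,1,
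\]
where $j$ increases from left to right and $C_{-1}=\emptyset$.

Within the $j$th factor, sort the one-letter operators so that their labels decrease from left to right. By \eqref{eq.exchange}, exchanging $\oU\oM$ costs nothing, while exchanging $\oW\oU$, $\oW\oM$ or $\oU\oU$ costs $t$. The total cost is $t$ to the power
\[
(B_j:U_j)+(A_j\cup B_j\cup U_j:C_{j-1}).
\]
The second terms sum over $j$ to $e_\id(\al,\al')$. We have now accounted for \eqref{eq.weight}.

The operators now list the particles of $\al'$ from bottom to top, with $\Fh^{|B_j|}$ placed after level $j$. Move all powers of $\Fh$ to the right using \eqref{eq.carrier}. The exponent of $\Fh$ is the load of the carrier, and each step places one tile. Since $\Fh1=0$, only terms with an empty carrier survive. Each of them is the vector $|\al',M'\rangle$ of the resulting state.
\end{proof}

\section{Lascoux atoms}\label{sec.K}

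The $K$-theoretic rule follows from Theorem~\ref{thm.rule} by reversing and complementing. This symmetry has been used for Lascoux positivity in \cite{SS24,SSY26}. Fix $K\geq\max(\al)$, let $L=\la_1$, and set
\[
\al_i^\vee=K-\al_{n+1-i},\qquad \la_i^\vee=L-\la_{n+1-i},\qquad \be_i^\vee=K+L-\be_{n+1-i},\qquad \si^\vee=w_0\si w_0.
\]
Call a history \itc{$\si$-reduced} if the following conditions hold.
\begin{enumerate}
\item In each marking move, the newly marked particles lie below all previously marked ones.
\item In each growth move, $A=\emptyset$ and $e_\si=0$.
\item In each growth move, every $B_j$ has at most one element, and that element is smaller than all labels in $U_j$.
\end{enumerate}

\begin{corollary}\label{cor.K}
Let $y=z=0$, with $t$ and $b$ arbitrary. Then $c_{\al\la}^\be(\si)$ is the sum of the weights of the $\la^\vee$-histories from $\al^\vee$ to $\be^\vee$, computed for the basement $\si^\vee$ with every $y_j$ and $z_k$ replaced by $b$. In particular,
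\[
\cL_\al^\si\,G_\la=\sum_\be k_{\al\la}^\be(\si)\,b^{|\be|-|\al|-|\la|}\,\cL_\be^\si,
\]
where $k_{\al\la}^\be(\si)$ is the number of $\si^\vee$-reduced $\la^\vee$-histories from $\al^\vee$ to $\be^\vee$.
\end{corollary}

\begin{proof}
Use a prime for the functions built from $\phi_j=(x-b)^j$. These are covered by Theorem~\ref{thm.rule}, with all secondary variables equal to $b$. Unprimed functions are built from $\phi_j=(x/(1-bx))^j$.

Let $\iota$ be the substitution $x_i\mapsto1/x_{n+1-i}$. From the formula
\[
T_i=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(s_i-1)
\]
we see that $\iota T_i=T_{n-i}\,\iota$. Also $\iota(x_i-b)=1/\xi_{n+1-i}$ and $\inv_{\si^\vee}(\al^\vee)=\inv_\si(\al)$. Writing $\Xi=\xi_1\cdots\xi_n$, which is symmetric, we deduce that
\[
\Xi^K\,\iota\bigl(\E'^{\,\si^\vee}_{\al^\vee}\bigr)=\E_\al^\si,\qquad
\Xi^L\,\iota\bigl(P'_{\la^\vee}\bigr)=P_\la,\qquad
\Xi^{K+L}\,\iota\bigl(\E'^{\,\si^\vee}_{\be^\vee}\bigr)=\E_\be^\si.
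\]
A $\la^\vee$-history has at most $L$ growth moves, so it ends at a composition with parts at most $K+L$. Applying $\Xi^{K+L}\iota$ to the primed expansion proves the first claim.

At $t=0$, the histories of nonzero weight are exactly the reduced ones. Such a history has weight $b^d$, where $d$ is the total size of its sets $B$. Its sets $B$ and $C$ together have total size $|\la^\vee|$, so $d=|\al^\vee|+|\la^\vee|-|\be^\vee|=|\be|-|\al|-|\la|$.
\end{proof}

\begin{example}
Let $\al=\la=(1,0)$, $\si=\id$ and $K=1$, so that $\al^\vee=\la^\vee=(1,0)$. There are three reduced histories. Either particle $1$ is marked and rises, or particle $2$ is marked, is placed in $C$ or in $B$, and passes its mark to particle $1$. They end at $\be^\vee=(2,0)$, $(1,1)$ and $(1,0)$. This gives
\[
\xi_1(\xi_1+\xi_2+b\xi_1\xi_2)=\cL_{20}^\id+\cL_{11}^\id+b\,\cL_{21}^\id.
\]
\end{example}

\section{Positivity in all parameters}\label{sec.all}

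We now allow $t$, $b$, $y$ and $z$ at the same time. Let $\cS$ be the semiring
\[
\cS=\N\bigl[\,t,\ 1-t,\ b,\ y_j,\ (1-t^iby_j)^{-1}\ :\ i\geq0,\ j\geq1\,\bigr].
\]

\begin{theorem}\label{thm.all}
For all $\al$, $\la$ and $\si$, the expansion \eqref{eq.main} exists and is finite.
\begin{enumerate}
\item Each $c_{\al\la}^\be(\si)$ lies in $\cS[-z_1,-z_2,\dots]$.
\item If all $y_j$ and $z_k$ equal $y$, then each $c_{\al\la}^\be(\si)$ lies in $\N[t,1-t,b,y,(1-t^iby)^{-1}:i\geq0]$.
\end{enumerate}
\end{theorem}

At $t=0$, the first part concerns double Lascoux atoms and double Grothendieck polynomials in our sense, with secondary variables attached to levels. The second part gives non-negativity for spin Hall--Littlewood functions whenever $0\leq t\leq1$ and $0\leq s<1$.

The proof rests on the factorization
\begin{equation}\label{eq.factor}
D_\bu\Bigl[\frac{x-z}{1-bx}\Bigr]=\prod_{i=1}^n(1-bx_i)^{-1}\cdot D_\bu[x-z]\,D_\ci[1-bx],
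\end{equation}
which is clear on generators. Put $\tphi_j=(1-bx)\phi_j$, so that $\tphi_{j+1}=(x-y_{j+1})\phi_j$. Order letters by
\[
\tphi_0\ci<\phi_0\bu<\tphi_1\ci<\phi_1\bu<\cdots,
\]
and call a product of blocks of these letters, in decreasing order, a \itc{mixed word}. We show that the two operators in \eqref{eq.factor} pass positively from states to mixed words and back.

\begin{lemma}\label{lem.first}
The vector $D_\ci[1-bx]\,|\al,M\rangle$ is an $\cS$-linear combination of mixed words.
\end{lemma}

\begin{proof}
Write $D'=D_\ci[1-bx]$. Define $E$, linear over rational functions, by
\[
E\epsilon=(1-t)\sum_{i:\,\epsilon_i=\bu}t^{\#\{k<i:\ \epsilon_k=\bu\}}\,x_i\,(\epsilon\text{ with position $i$ unmarked}).
\]
It commutes with each $T_i$. This follows from the two-letter identities $T_1(x_1\ci\ci)=x_2\ci\ci$ and $T_1(x_1\ci\bu)=tx_2\bu\ci$.

Let $\pu_f$ and $\pM_f$ prepend the letters $f\ci$ and $f\bu$. Then $E\pu_f=\pu_fE$ and $E\pM_f=(1-t)\pu_{xf}+t\,\pM_fE$. We claim that
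\begin{equation}\label{eq.pushleft}
D'\pM_f=\pM_fD',\qquad D'\pu_f=\pn_fD',\qquad\text{where }\pn_f=\pu_{(1-bx)f}+b\,\pM_fE.
\end{equation}
As in Lemma~\ref{lem.push}, it suffices to take $f=1$ and test on $Y=\bu^k\ci^l$. The first identity is clear. The second follows from $\ci Y=T_1\cdots T_k\,\bu^k\ci^{l+1}$ and
\[
T_1\cdots T_k\,(x_{k+1}\,\bu^k\ci)=x_1\,\ci\bu^k-\pM E(\bu^k).
\]
This last equation follows by induction on $k$ from $T_1(x_2\bu\ci)=x_1\ci\bu-(1-t)x_2\bu\ci$.

On the new letters we have $\pu\pM\equiv t\,\pM\pu$ and $\pu_x\pM\equiv\pM\pu_x$. Therefore
\[
\pn\pM=\pu\pM-b\,\pu_x\pM+b(1-t)\pM\pu_x+bt\,\pM^2E\equiv t\,\pM\pn.
\]
Induction on $q$ gives $\pn^q\equiv\sum_r\qb{q}{r}t^{\binom r2}b^r\,\pM^r\pu_{1-bx}^{q-r}E^r$. The operator $\pn^q$ is symmetric by \eqref{eq.pushleft}, so Lemma~\ref{lem.split} yields
\begin{equation}\label{eq.promote}
D'\bigl((\phi_j\ci)^J\,Y\bigr)=\sum_{R\subseteq J}t^{\binom{|R|}{2}}b^{|R|}\,(\phi_j\bu)^R\,(\tphi_j\ci)^{J\setminus R}\,E^{|R|}D'Y.
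\end{equation}

Next we compute $E$ on a marked block of size $p\geq1$. Let $y=y_{j+1}$. The same congruences give
\[
E(\bu^p)\equiv(1-t^p)\,\pM^{p-1}\pu_x1,\qquad \pM^{p-1}\pu_{x-t^{p-1}y}\equiv\pu_{x-y}\pM^{p-1}.
\]
Combine these with the identity $(1-t^{p-1}by)\,x=(x-t^{p-1}y)+t^{p-1}y(1-bx)$. By Lemma~\ref{lem.split}, for $|I|=p$,
\begin{equation}\label{eq.demote}
E(\phi_j\bu)^I=\frac{1-t}{1-t^{p-1}by}\sum_{i\in I}\Bigl((\tphi_{j+1}\ci)^{\{i\}}(\phi_j\bu)^{I\setminus i}+t^{p-1}y\,(\phi_j\bu)^{I\setminus i}(\tphi_j\ci)^{\{i\}}\Bigr).
\end{equation}
The operator $E$ kills unmarked blocks, and $E(YY')=(EY)Y'+t^kY(EY')$ when $Y$ has $k$ marks. So, by \eqref{eq.demote} and the merging rule, $E$ preserves the $\cS$-span of the mixed words whose letters are at most $\tphi_j\ci$.

Now let $Y_j$ be the part of $|\al,M\rangle$ at levels below $j$. We claim that $D'Y_j$ lies in that span. This is trivial for $j=0$. It passes from $j$ to $j+1$ by \eqref{eq.promote}, the first identity in \eqref{eq.pushleft} and the merging rule. Taking $j$ large proves the lemma.
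\end{proof}

\begin{lemma}\label{lem.saal}
For $\oO\in\{\oU,\oM,\oW\}$ and any scalars $y,z$,
\begin{align}
\oO_{(x-z)f}^J&=\sum_{J=J_0\sqcup J_1}\frac{\langle y,z\rangle_{|J_0|}\,(bz;t)_{|J_1|}}{(by;t)_{|J|}}\ \oO_{(1-bx)f}^{J_0}\,\oO_{(x-y)f}^{J_1},\label{eq.saal1}\\
\oO_{f}^J&=\sum_{J=J_0\sqcup J_1}\frac{t^{\binom{|J_1|}{2}}\,b^{|J_1|}}{(by;t)_{|J|}}\ \oO_{(1-bx)f}^{J_0}\,\oO_{(x-y)f}^{J_1}.\label{eq.saal2}
\end{align}
\end{lemma}

\begin{proof}
Let $p=|J|$ and call the new variables $x_1,\dots,x_p$. The vector $\oO_f^pY$ is symmetric in the new positions. By \eqref{eq.bernstein}, the $T_i$ therefore act on $g\cdot\oO_f^pY$ just as they act on the polynomial $g(x_1,\dots,x_p)$.

If $g$ does not involve $x_i$ or $x_{i+1}$, then $x_{i+1}g=T_i(x_ig)\equiv tx_ig$. These replacements reduce any multilinear polynomial to a combination of $1,x_1,x_1x_2,\dots$ without changing its value at $(x,tx,\dots,t^{p-1}x)$. Hence two multilinear polynomials with the same value at that point are congruent.

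By Lemma~\ref{lem.split}, equation \eqref{eq.saal1} now follows from
\[
\prod_{i=0}^{p-1}(t^ix-z)=\sum_{s=0}^p\qb{p}{s}\frac{\langle y,z\rangle_{p-s}\,(bz;t)_s}{(by;t)_p}\prod_{i=0}^{s-1}(t^ix-y)\prod_{i=s}^{p-1}(1-t^ibx).
\]
This is the $q$-Pfaff--Saalsch\"utz sum \cite[(1.7.2)]{GR04},
\[
\sum_{s=0}^p\frac{(t^{-p};t)_s(a_1;t)_s(a_2;t)_s\,t^s}{(t;t)_s(c;t)_s(a_1a_2t^{1-p}/c;t)_s}=\frac{(c/a_1;t)_p(c/a_2;t)_p}{(c;t)_p(c/(a_1a_2);t)_p},
\]
at $a_1=x/y$, $a_2=bz$ and $c=bx$. Comparing coefficients of $z^p$ in \eqref{eq.saal1} gives \eqref{eq.saal2}.
\end{proof}

Let $\cC_j$ be the $\cS$-span of the state vectors, on any set of labels, that have all particles at level at least $j$ and have each $\phi_i$ replaced by $\tphi_i$.

\begin{lemma}\label{lem.second}
Suppose that $z=0$, or that $z$ and all $y_j$ are equal. Then $D_\bu[x-z]$ sends every mixed word into $\cC_0$.
\end{lemma}

\begin{proof}
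Three kinds of operator preserve $\cC_j$. The operator $\Fh$ does so by \eqref{eq.marking}, and $\oU_{\tphi_j}^J$ does so by the merging rule. For $\oW_{\tphi_j}^J$, consider $\oW_{\tphi_j}^J\oU_{\tphi_j}^{I}\oM_{\tphi_j}^{I'}Y$ with $Y\in\cC_{j+1}$. Sort the one-letter operators by \eqref{eq.exchange} and move $\Fh$ to the right by \eqref{eq.carrier}, as in the proof of the Column Lemma. The result is an $\cS$-linear combination of vectors $\Fh^gY$, each followed by letters at level $j$ in increasing order of label. These lie in $\cC_j$.

We claim that $\oN_{\phi_j}^J$ maps $\cC_{j+1}$ into $\cC_j$. Let $y=y_{j+1}$. If $z=0$, then $\oN_{\phi_j}=\oW_{x\phi_j}$. By \eqref{eq.saal1}, $\oN_{\phi_j}^J$ is then an $\cS$-linear combination of the operators
\[
\oW_{\tphi_j}^{J_0}\,\oW_{\tphi_{j+1}}^{J_1}.
\]
If $z=y$, only the terms with $A=\emptyset$ survive in Lemma~\ref{lem.ABC}. Applying \eqref{eq.saal2} to $\oU_{\phi_j}^B$, we obtain an $\cS$-linear combination of the operators
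\[
\oU_{\tphi_j}^{J_0}\,\oU_{\tphi_{j+1}}^{J_1}\,\Fh^{|J_0|+|J_1|}\,\oW_{\tphi_{j+1}}^{C}.
\]
In both cases the claim follows from the first paragraph.

A mixed word has the form $\oU_{\tphi_0}^{I_0}\oM_{\phi_0}^{I'_0}\,\oU_{\tphi_1}^{I_1}\oM_{\phi_1}^{I'_1}\cdots1$. By Lemma~\ref{lem.push}, $D_\bu[x-z]$ replaces each $\oM$ by $\oN$. Descending induction on the level finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.all}]
First let $\si=\id$, and suppose that all $z_k$ are zero or that all $y_j$ and $z_k$ are equal. Dividing by $\prod_i(1-bx_i)$ turns each $\tphi_j$ back into $\phi_j$. So by \eqref{eq.factor} and Lemmas~\ref{lem.first} and~\ref{lem.second}, each $D_\bu[\psi_k]$ preserves the $\cS$-span of the vectors $|\al,M\rangle$. So does each $F^{(m)}$. Lemma~\ref{lem.product} now gives a finite expansion with coefficients in $\cS$.

For general $z$, it suffices to expand $P_\la(z)$ in the $P_\nu(0)$ with coefficients in $\mathcal{R}=\N[t,b,-z_1,-z_2,\dots]$. Let $\xi=x/(1-bx)$, and consider the $\mathcal{R}$-span of the labelled words
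\[
\cdots(\xi^2\bu)^{I_2}(\xi\bu)^{I_1}\,\bu^{I_0}.
\]
By the merging rule, this span is preserved by appending a block $\bu^J$. It is also preserved by multiplying by the product of $\psi_k$ over all letters present. Indeed, that product is symmetric, and \eqref{eq.saal1} with $y=0$ gives
\[
(\psi_k\xi^j\bu)^J=\sum_{J=J_0\sqcup J_1}(-z_k)^{|J_0|}(bz_k;t)_{|J_1|}\,(\xi^{j+1}\bu)^{J_1}(\xi^j\bu)^{J_0}.
\]
Each $f_\ga(z)\,\bu^n$ is built from the empty word by these two operations. Hence $P_\la(z)$ is an $\mathcal{R}$-linear combination of the functions $f_\delta(0)$. It is symmetric, so its coefficients are constant on orbits, as required. This proves both parts for $\si=\id$.

For general $\si$, Lemma~\ref{lem.basement} gives $c_{\al\la}^\be(\si)=t^dc_{\al\la}^\be(\id)$ for some integer $d$, with no pole at $t=0$. Write $c_{\al\la}^\be(\id)$ as a sum of products of generators of the relevant semiring. Every generator other than $t$ is positive at $t=0$ when $b$, the $y_j$ and (in the first part) the $-z_k$ are small and positive. So the terms of lowest order in $t$ cannot cancel. Each product therefore contains at least $-d$ factors $t$, and $c_{\al\la}^\be(\si)$ lies in the same semiring.
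\end{proof}

\begin{remark}
When $z=y$ and the sequence $y$ is not constant, Theorem~\ref{thm.rule} is still an exact formula, but we make no positivity claim. The factors $t^iy_j-y_k$ then have no fixed sign, and they cannot be avoided. For $b=0$, $\la=(1^n)$ and $\al=\be=(j^n)$, the coefficient is $\langle y_{j+1},z_1\rangle_n$.
\end{remark}

\end{document}
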